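\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{claim}{Claim}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Shadowing and generalized hyperbolicity]{An Elementary Resolution of the Generalized Hyperbolicity Conjecture for Shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pituk recently proved that an invertible operator with the shadowing property need not be generalized hyperbolic on a Banach space, but must be so on a separable Hilbert space. We give short, self-contained proofs of both results and remove the separability assumption. On a Hilbert space, shadowing yields an explicit self-adjoint solution of the Stein inequality $G-TGT^*\geq I$. From it we construct an operator $U$ such that $(\lambda I-T)U$ is invertible on the unit circle, a property which characterizes generalized hyperbolicity on every Banach space. Neither the spectral characterization of shadowing nor the existence theorem for right resolvent functions is needed.
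\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper gives an elementary answer to the question of whether shadowing forces an invertible operator to be generalized hyperbolic (see \cite[Problem~5.0.3]{Dani} and \cite[Problem~F]{BCDFP}). We begin with the terminology.

All spaces are complex. For a nonzero Banach space $X$, we write $L(X)$ for the algebra of bounded linear operators on $X$ and $GL(X)$ for its invertible elements. The spectral radius is denoted by $r(\cdot)$ and the unit circle by $\T$. For $0<\epsilon<1$, we put $\T_\epsilon=\{\,\lambda\in\mathbb C: 1-\epsilon<|\lambda|<1+\epsilon\,\}$.

Let $T\in GL(X)$. A \emph{$\delta$-pseudotrajectory} of $T$ is a sequence $(z_n)_{n\in\Z}$ with $\|z_{n+1}-Tz_n\|\leq\delta$ for all $n$. The operator $T$ has the \emph{shadowing property} if to each $\epsilon>0$ there corresponds $\delta>0$ such that each $\delta$-pseudotrajectory satisfies $\sup_n\|z_n-T^nv\|\leq\epsilon$ for some $v\in X$. It is \emph{generalized hyperbolic} if $X=M\oplus N$ for closed subspaces $M$ and $N$ with
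\[
T(M)\subseteq M,\qquad T^{-1}(N)\subseteq N,\qquad r(T|_M)<1,\qquad r(T^{-1}|_N)<1.
\]

Bernardes et al.~\cite[Theorem~A]{Ber} introduced the latter condition and showed that it implies shadowing; its name comes from \cite{Cir}. The converse was the \emph{generalized hyperbolicity conjecture}. It was disproved independently by Pituk~\cite[Theorem~A]{P2} and by Messaoudi et al.~\cite[Theorem~3.9]{MNST}, whose examples act on $\ell^p$, $1<p<\infty$, $p\neq2$. In the positive direction, Pituk~\cite[Theorem~B]{P2} proved the conjecture for separable Hilbert spaces and left the nonseparable case open. To our knowledge, that case has not been settled since (cf.~\cite[Section~3]{BB}). We prove the following two theorems.

\begin{maintheorem}\label{thm:A}
On some separable Banach space there is an invertible operator with the shadowing property which is not generalized hyperbolic.
\end{maintheorem}

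\begin{maintheorem}\label{thm:B}
Let $X$ be a Hilbert space, separable or not. For $T\in GL(X)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ has the shadowing property;
\item[(ii)] $G-TGT^*\geq I$ for some self-adjoint $G\in L(X)$;
\item[(iii)] $T$ is generalized hyperbolic.
\end{enumerate}
\end{maintheorem}

Both proofs use a criterion valid on all Banach spaces. A \emph{right resolvent function} of $T$ on an open set $\Omega\subseteq\mathbb C$ is a continuous map $R\colon\Omega\to L(X)$ such that
\begin{equation}\label{eq:res}
(\lambda I-T)R(\lambda)=I,\qquad R(\lambda)-R(\mu)=(\mu-\lambda)R(\lambda)R(\mu),\qquad\lambda,\mu\in\Omega.
\end{equation}

\begin{maintheorem}\label{thm:C}
Let $X$ be a Banach space. For $T\in GL(X)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is generalized hyperbolic;
\item[(b)] there is $U\in L(X)$ such that $(\lambda I-T)U$ is invertible for every $\lambda\in\T$;
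\item[(c)] $T$ has a right resolvent function on $\T_\epsilon$ for some $\epsilon\in(0,1)$.
\end{enumerate}
\end{maintheorem}

The equivalence of (a) and (c) is \cite[Theorem~C]{P2}. Passing through (b) shortens its proof, and only (a) and (b) are needed for Theorems~\ref{thm:A} and~\ref{thm:B}.

The main simplification concerns Hilbert spaces. The argument in \cite{P2} first applies the spectral characterization of shadowing \cite{P1,DP}, according to which $T$ has the shadowing property exactly when $\lambda I-T$ is surjective for all $\lambda\in\T$. It then shows that $\dim\ker(\lambda I-T)$ is constant near $\T$, and obtains (c) from an existence theorem of Apostol, Fialkow, Herrero and Voiculescu \cite[Proposition~9.17]{A}. That theorem carries the main difficulty and is the source of the separability assumption. We use none of these three steps. The operator $G$ in (ii) is a finite sum of operators $\pm T^k(T^*)^k$, and $U$ is given by a formula involving a spectral projection of $G$ and one strict contraction. Apart from the Laurent expansion, the only tool is the spectral theorem for a bounded self-adjoint operator.

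Several ingredients have a history. Condition (b) is a form of the known description of right resolvents by a common complement of the kernels $\ker(\lambda I-T)$; see \cite[Section~9.2]{A}. The projection in the proof of (b)$\Rightarrow$(a) is the Laurent coefficient used in \cite{P2}, a Riesz projection for a linear pencil \cite[Chapter~IV]{GGK}. We identify its range and kernel through orbits, which avoids computing products of contour integrals. The first estimate in the proof of Theorem~\ref{thm:B} is the uniform expansivity of $T^*$, known from \cite{P1,DP}; we derive it directly. Indefinite quadratic Lyapunov functions are classical in hyperbolic dynamics \cite{Lew,MSK}, as is the Stein inequality in inertia theory \cite{Cain,BG}. Our construction of $U$ combines the idea of the Potapov--Ginzburg transform \cite{AI} with Douglas' factorization argument \cite{Dou}. Finally, the $2\times2$ form of the counterexample and the obstruction to generalized hyperbolicity are taken from \cite{P2}. We use a simpler entry in the matrix and check shadowing with a geometric series, in place of the spectral characterization.

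Section~\ref{sec:C} contains the proof of Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:AB}.

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{(a)$\Rightarrow$(b).} Let $\Pi$ be the projection onto $M$ along $N$, and put $U=\Pi+T^{-1}(I-\Pi)$. With respect to $X=M\oplus N$,
\[
(\lambda I-T)U=(\lambda I_M-T|_M)\oplus(\lambda T^{-1}|_N-I_N),
\]
and both summands are invertible for $\lambda\in\T$.

\smallskip
\emph{(b)$\Rightarrow$(c).} Since $GL(X)$ is open and $\T$ is compact, $F(\lambda)=[(\lambda I-T)U]^{-1}$ exists and is holomorphic on some $\T_\epsilon$. As a difference of two inverses, $F(\lambda)-F(\mu)$ equals $(\mu-\lambda)F(\lambda)UF(\mu)$. Hence $R(\lambda)=UF(\lambda)$ satisfies \eqref{eq:res}.

\smallskip
\emph{(c)$\Rightarrow$(b).} Take $U=R(1)$. Then $(\lambda I-T)U=I+(\lambda-1)R(1)$. The second identity in \eqref{eq:res}, for the pairs $(1,\lambda)$ and $(\lambda,1)$, says that $I+(1-\lambda)R(\lambda)$ is a two-sided inverse of this operator.

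\smallskip
\emph{(b)$\Rightarrow$(a).} By (b), $U$ is left invertible, so $E=\ran U$ is closed. Moreover, $\lambda I-T$ is injective on $E$ for every $\lambda\in\T$. Define linear subspaces
\begin{align*}
M&=\Bigl\{\,x\in X: T^nx\in E\text{ for all }n\geq0,\ \ \sum_{n\geq0}\|T^nx\|<\infty\,\Bigr\},\\
N&=\Bigl\{\,x\in X: T^nx\in E\text{ for all }n<0,\ \ \sum_{n<0}\|T^nx\|<\infty\,\Bigr\}.
\end{align*}
Clearly $T(M)\subseteq M$ and $T^{-1}(N)\subseteq N$. If $x\in M\cap N$ and $\lambda\in\T$, then the vector $h(\lambda)=\sum_{n\in\Z}\lambda^{-n}T^nx$ lies in $E$ and satisfies $Th(\lambda)=\lambda h(\lambda)$. So $h$ vanishes on $\T$, and so does its mean value $x$. Thus $M\cap N=\{0\}$.

Now expand the function $R=UF$ defined above in a Laurent series on $\T_\epsilon$:
\[
R(\lambda)=\sum_{n\in\Z}R_n\lambda^{-n-1}.
\]
Each $R_n$ has range in $E$, and Cauchy's estimates give $\|R_n\|\leq c\,\theta^{|n|}$ for some $c>0$ and $\theta\in(0,1)$. Comparing coefficients in $(\lambda I-T)R(\lambda)=I$, we get $R_0-TR_{-1}=I$ and $R_n=TR_{n-1}$ for $n\neq0$. With $\Pi=R_0$, this means that
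\begin{equation}\label{eq:green}
R_n=T^n\Pi\quad(n\geq0),\qquad R_n=-T^n(I-\Pi)\quad(n<0).
\end{equation}
Therefore $\ran\Pi\subseteq M$ and $\ran(I-\Pi)\subseteq N$. It follows that $X=M\oplus N$ and that $\Pi$ is the projection onto $M$ along $N$. As $\Pi$ is bounded, $M$ and $N$ are closed. By \eqref{eq:green}, the $n$th powers of $T|_M$ and $T^{-1}|_N$ have norm at most $c\,\theta^n$ for $n\geq1$, so both spectral radii are at most $\theta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

We use shadowing in the following standard form (cf.~\cite[Section~4]{DP2}).

\begin{proposition}\label{prop:bounded}
An operator $T\in GL(X)$ has the shadowing property if and only if there is $K>0$ such that, whenever $\sup_{n\in\Z}\|f_n\|\leq1$, the equation
\begin{equation}\label{eq:inhom}
x_{n+1}-Tx_n=f_n,\qquad n\in\Z,
\end{equation}
has a solution with $\sup_n\|x_n\|\leq K$.
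\end{proposition}

\begin{proof}
Assume shadowing, and let $\delta$ correspond to $\epsilon=1$. Since $T$ is invertible, the relations $z_0=0$ and $z_{n+1}=Tz_n+\delta f_n$ define a $\delta$-pseudotrajectory. If the trajectory of $v$ shadows it, then $x_n=(z_n-T^nv)/\delta$ solves \eqref{eq:inhom} and is bounded by $K=1/\delta$. Conversely, given $\epsilon$, let $\delta=\epsilon/K$. For a $\delta$-pseudotrajectory $(z_n)$, solve \eqref{eq:inhom} with $f_n=(z_{n+1}-Tz_n)/\delta$. Then $(z_n-\delta x_n)$ is a trajectory within distance $\epsilon$ of $(z_n)$.
\end{proof}

The counterexample relies on two textbook facts \cite[Section~2.3]{AK}. Every separable Banach space is the image of $\ell^1$ under a bounded linear map (Banach and Mazur), and every weakly null sequence in $\ell^1$ tends to zero in norm (Schur).

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Direct sums carry the sum norm. Let $Y=\ell^1\oplus\ell^2$, let $\pi\colon Y\to\ell^1$ be the first coordinate map, and let $q\colon\ell^1\to Y$ be a bounded linear surjection. Then $S=q\pi\in L(Y)$ is surjective. By the open mapping theorem, after multiplying $q$ by a large constant we can choose a (nonlinear) map $\varphi\colon Y\to Y$ with
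\[
S\varphi(v)=v,\qquad\|\varphi(v)\|\leq\tfrac13\|v\|,\qquad v\in Y.
\]
On $X=Y\oplus Y$, define
\[
T(x,y)=(y,\,x+Sy).
\]
This operator is invertible, with $T^{-1}(x,y)=(y-Sx,\,x)$.

\begin{claim}
$T$ has the shadowing property.
\end{claim}

Let $f_n=(a_n,b_n)$, $n\in\Z$, have norm at most one. Put
\[
y^{(0)}_n=\varphi(-a_{n-1}-b_n),\qquad y^{(k+1)}_n=\varphi\bigl(y^{(k)}_{n+1}-y^{(k)}_{n-1}\bigr),\qquad k\geq0.
\]
By induction, $\|y_n^{(k)}\|\leq(2/3)^{k+1}$. Hence $y_n=\sum_{k\geq0}y_n^{(k)}$ satisfies $\|y_n\|\leq2$ and
\[
Sy_n=-a_{n-1}-b_n+y_{n+1}-y_{n-1}.
\]
With $x_n=y_{n-1}+a_{n-1}$, we obtain $(x_{n+1},y_{n+1})-T(x_n,y_n)=f_n$ and $\|(x_n,y_n)\|\leq5$. Proposition~\ref{prop:bounded} proves the claim.

\begin{claim}
$T$ is not generalized hyperbolic.
\end{claim}

Otherwise, Theorem~\ref{thm:C}(b) with $\lambda=1$ gives $V\in L(X)$ with $(I-T)V=I$. For $v\in Y$, write $V(0,v)=(x,y)$. Then $(x-y,\,y-x-Sy)=(0,v)$, so $v=-Sy=-q\pi y$. Thus $Lv=-\pi y$ defines a bounded linear map $L\colon Y\to\ell^1$ with $qL=I_Y$. Let $(e_n)$ be the standard basis of $\ell^2$. The unit vectors $v_n=(0,e_n)$ are weakly null, so $\|Lv_n\|\to0$ by Schur's theorem. But then $v_n=qLv_n\to0$ in norm, a contradiction.
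\end{proof}

We turn to Hilbert spaces.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{(i)$\Rightarrow$(ii).} Let $K$ be as in Proposition~\ref{prop:bounded}. For $y\neq0$, put
\[
y_n=(T^*)^{-n}y,\qquad s_n=\|y_n\|+\|y_{-n}\|,
\]
and let $(x_n)$ be a solution of \eqref{eq:inhom}, bounded by $K$, for $f_n=y_{n+1}/\|y_{n+1}\|$. Since $T^*y_{n+1}=y_n$,
\[
\|y_{n+1}\|=\langle f_n,y_{n+1}\rangle=\langle x_{n+1},y_{n+1}\rangle-\langle x_n,y_n\rangle.
\]
Summing over $-m\leq n<m$ gives
\[
\|y\|+s_1+\dots+s_{m-1}\leq Ks_m,\qquad m\geq1.
\]
In particular, $s_m\geq\|y\|/K$ for every $m\geq1$. Inserting this on the left, we find that $s_m\geq(m-1)\|y\|/K^2$. Fix an integer $m\geq1+3K^2$. Then, for every $y$,
\[
\|y_m\|^2+\|y_{-m}\|^2\geq\tfrac12s_m^2\geq3\|y\|^2.
\]
In terms of the positive operators $\Gamma_k=T^k(T^*)^k$, $k\in\Z$, this reads $\Gamma_{-m}+\Gamma_m\geq3I$. Since $T\Gamma_kT^*=\Gamma_{k+1}$, the self-adjoint operator
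\[
G=\sum_{k=-m}^{-1}\Gamma_k-\sum_{k=0}^{m-1}\Gamma_k
\]
satisfies $G-TGT^*=\Gamma_{-m}+\Gamma_m-2I\geq I$.

\smallskip
\emph{(ii)$\Rightarrow$(iii).} Multiplying $G$ by a constant, we may assume that $G-TGT^*\geq(2+\|T\|^2)I$. Let $P$ be the spectral projection of $G$ for $[0,\infty)$, and put
\[
Q=I-P,\qquad J=P-Q,\qquad W=(I+|G|)^{1/2}.
\]
Then $W$ is self-adjoint and invertible, $\|J\|=1$, and $WJW=G+J$. Consider the operators
\[
A=WP-TWQ,\qquad B=TWP-WQ.
\]
Because $P$ and $Q$ are orthogonal projections with $PQ=0$,
\[
AA^*-BB^*=WJW-TWJWT^*=(G-TGT^*)+(J-TJT^*)\geq I.
\]
Hence $A^*$ is bounded below, and
\[
\|B^*y\|^2\leq\|A^*y\|^2-\|y\|^2\leq\bigl(1-\|A\|^{-2}\bigr)\|A^*y\|^2,\qquad y\in X.
\]
So the map $A^*y\mapsto B^*y$ on the closed subspace $\ran A^*$, extended by zero on the orthogonal complement, is a linear operator of norm less than one. Its adjoint $C$ satisfies
\[
AC=B,\qquad\|C\|<1.
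\]
Collecting the terms that contain $T$, we can write $AC=B$ as
\[
TW(P+QC)=W(Q+PC).
\]
Therefore, for $U=W(P+QC)$,
\begin{equation}\label{eq:key}
(\lambda I-T)U=W\bigl[(\lambda P-Q)-(P-\lambda Q)C\bigr].
\end{equation}
If $\lambda\in\T$, then $\lambda P-Q$ and $P-\lambda Q$ are unitary. The bracket in \eqref{eq:key} thus differs from a unitary by an operator of norm $\|C\|<1$, and so it is invertible. This is condition (b) of Theorem~\ref{thm:C}, and $T$ is generalized hyperbolic.

\smallskip
\emph{(iii)$\Rightarrow$(i).} This is \cite[Theorem~A]{Ber}; we recall the argument. Let $\Pi$ be the projection onto $M$ along $N$, and define $R_k$ by \eqref{eq:green}. By the spectral radius formula, $K=\sum_{k\in\Z}\|R_k\|$ is finite. Also, $R_k-TR_{k-1}$ equals $I$ for $k=0$ and vanishes otherwise. So if $\sup_n\|f_n\|\leq1$, then $x_n=\sum_{k\in\Z}R_kf_{n-1-k}$ solves \eqref{eq:inhom} and is bounded by $K$. By Proposition~\ref{prop:bounded}, $T$ has the shadowing property.
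\end{proof}

\end{document}
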